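\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{enumitem}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Reg}{\operatorname{Reg}}

\title{No-Regret Learning in Two-Player Stochastic Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a normal-form game, independent players can all attain sublinear regret in polynomial time. Foster, Golowich, and Kakade showed that the same task is PPAD-hard in stochastic games with three players, and with two players who are confined to Markov policies. Their results leave open the case of two players with general policies. We show that this case is tractable when actions are observed. Every two-player general-sum stochastic game with horizon $H$ and at most $A$ actions per player has an $\eps$-coarse correlated equilibrium that mixes only $O(H^4A/\eps^3)$ product policies, and one can be computed deterministically in polynomial time. When the game is unknown, we give a polynomial-time learning rule that uses no external correlation device. If both players follow it for $K$ episodes, each has regret $\widetilde O(\sqrt K)$ against all history-dependent deviations, with polynomial dependence on the other parameters. The exponent of $K$ is optimal. The proof bounds regret by statewise regret and evaluation error, and then exploits a simple tradeoff: the actions by which a player leaks the common plan also prove that she knows it. Finally, we extend the equilibrium construction to any fixed number of players with separable interactions.
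\end{abstract}

\section{Introduction}
\label{sec:intro}

A basic question in multi-agent reinforcement learning is whether independent players can learn without regret. Suppose a stochastic game is played for $K$ episodes. Before each episode every player selects her own policy, and at the end she compares her payoff with that of the best fixed policy in hindsight. In normal-form games, simple rules make this regret sublinear, and average play approaches coarse correlated equilibrium (CCE). Problem~1.1 of \citet{FGK2023} asks whether an efficient rule, adopted by all players, can do the same in stochastic games.

\citet{FGK2023} give two negative answers. The task is PPAD-hard for two players who must use Markov policies, and for three players who may use any policies. Both results hold even when the game is known. The obstacle is that a deviator can learn within an episode. After a few stages she has inferred which of the $K$ policies she is facing. The correlation supplied by the episode number is then gone, and the remaining play must be close to a Nash equilibrium. One case escapes both theorems, and it is our main question: can two players with history-dependent policies attain sublinear regret efficiently?

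We show that they can, provided they observe each other's actions. Theorem~\ref{thm:sparse} computes an $\eps$-CCE supported on polynomially many product policies in any two-player general-sum stochastic game. The size of the support does not depend on the number of states. Theorem~\ref{thm:learning} treats unknown transitions and rewards. With horizon $H$, at most $S$ states per stage, and at most $A$ actions per player, it gives both players regret
\[
\widetilde O\bigl(H^2A\sqrt{S(S+A)K}\bigr)
\]
in polynomial time. The benchmark is the best history-dependent policy, chosen after all $K$ policy profiles are known. To our knowledge, earlier guarantees against this benchmark were not polynomial in the horizon.

Our approach resembles that of \citet{DAndreaLight2026}. They draw a policy profile at random and require coarse obedience under the posterior induced by the public state. Only one-stage deviations are tested, so their criterion splits into statewise regret and evaluation error. A similar split appears in our bound on deviations that last a whole episode. There are two differences. We design the lottery over profiles so that obedience holds under the posterior induced by the entire public history. We also evaluate continuations by the players' security values, as in \citet{SolanVieille2002}, and enforce them by threats.

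A lottery of this kind ordinarily needs fresh randomness at every stage, and hence exponentially many profiles. The new ingredient is a rule for stopping early. A fixed deviation does not know the episode number, so it must guess the actions prescribed for the deviator herself. Once a player has produced a sequence of actions that was hard to guess, she is almost certainly not a deviator. Her incentives can then be ignored, and she can randomize privately. Until that happens to one of the two players, little of the common randomness has been used.

The hypotheses deserve emphasis. As in the problem of \citet{FGK2023}, both players follow the rule. When the game is unknown, they spend a number of episodes polylogarithmic in $K$ on signaling through actions, and these episodes count toward regret. Actions are observed, whereas \citet{FGK2023} let a player see only states, her own actions, and her own rewards. Their hard instances disclose the joint action through states or rewards, so their lower bounds apply to our model. Conversely, our construction works in their model for generic rewards (Corollary~\ref{cor:generic}). We do not resolve games in which actions are hidden and rewards fail to identify them.

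Section~\ref{sec:model} describes the model. Section~\ref{sec:principle} constructs the policies and bounds the gain from deviating. Section~\ref{sec:sparse} passes to a short list of profiles, and Section~\ref{sec:learning} gives the learning rule. Section~\ref{sec:many} considers more players. Proofs are collected in the appendix.

\subsection{Motivating example}

The following repeated game displays both the obstacle and the remedy.

\begin{example}
\label{ex:rps}
Two players play rock--paper--scissors $H$ times. A win pays one, and a tie or a loss pays zero. The uniform distribution on the six action pairs without a tie is a CCE of the stage game. It pays each player $1/2$, while every fixed action pays $1/3$.

Suppose the players cycle through $T$ fixed sequences of action pairs and ignore what they observe. A deviator can predict her opponent's next action by a plurality vote among the sequences that agree with his past actions. Each wrong prediction discards at least half of these sequences, so she wins at least $H-\log_2T$ stages. Some player therefore has regret at least $H/2-\log_2T$ per episode. The cycle must be exponentially long to be an equilibrium.

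Now let $T=6^\ell$, and let the cycle enumerate all sequences of $\ell$ pairs without a tie. After stage $\ell$, the players follow any continuation that pays each of them at least $1/3$ per stage on average. A player who sees an action other than the prescribed one randomizes uniformly for the rest of the episode. A deviator earns $1/3$ per stage until she has passed the first $\ell$ stages, and she passes them with probability $3^{-\ell}$. Her gain is at most $3^{-\ell}H$, so polynomially many profiles suffice.
\end{example}

A general stochastic game need not offer such an opening phase. Every action may change the state irreversibly, and the states at which a player can be tested may occur late or never. We therefore let the test run on the actions that the players would take anyway.

\subsection{Related Literature}

Two bodies of work are relevant.

\textbf{Regret in stochastic games.}
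The closest paper is \citet{FGK2023}. \citet{AKSZ2024} prove related lower bounds for extensive-form games. \citet{Erez2023} obtain regret of order $K^{3/4}$ in self-play with full information. Their benchmark contains only Markov deviations and, as \citet{DAndreaLight2026} point out, the guarantee requires a further condition on the iterates. \citet{LiuWangJin2022} and \citet{ZhanLeeYang2023} assume that opponents reveal their policies, and compete with a restricted class by exponential weights over that class. \citet{Yorulmaz2026} give a conditional hardness result and a subexponential algorithm for radically uncoupled learners in discounted games. Unrolling the game into a tree and applying counterfactual regret minimization \citep{Zinkevich2007} handles all deviations, but the tree is exponentially large. Several algorithms output a CCE after polynomially many episodes \citep{SongMeiBai2022,JinLiuWangYu2024,DGZ2023,WangLiuBaiJin2023,CuiZhangDu2023}. They do not bound the regret of the policies played, and executing their output requires shared randomness at every stage.

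\textbf{Threats and limited correlation.}
\citet{SolanVieille2002} combine stage equilibria for minmax continuation values with punishments. Their device sends new signals at every stage, and the main work here is to replace it by a single draw from a short list. \citet{LittmanStone2005} and \citet{MunozLittman2008} use threats to compute equilibria of repeated two-player games, where an unlimited future is available for punishment. \citet{Borgs2010} show that computing threats is hard with three players. Identification through an initial pattern of play appears in the secret handshake of \citet{Robson1990} and in the automata of \citet{PapadimitriouYannakakis1994}. We decode actions from a single number by the interval method of \citet{HanHoshi1997}. The learning rule borrows optimism from \citet{BrafmanTennenholtz2002}, doubling of counts from \citet{Jaksch2010}, and signaling through actions from \citet{HartMansour2010}.

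\section{Model}
\label{sec:model}

\subsection{Stochastic game}

There are $N$ players, and $N=2$ except in Sections~\ref{sec:principle} and~\ref{sec:many}. Player $i$ has a finite action set $A_i$ with at least two elements, and $\cA:=\prod_iA_i$. The states are divided into disjoint layers $\cS_1,\ldots,\cS_{H+1}$ of size at most $S$. Play starts at a fixed state $s_1\in\cS_1$. At stage $h\le H$ and state $s\in\cS_h$, a joint action $a$ pays player $i$ the deterministic reward $r_i(s,a)\in[0,1]$. The next state is then drawn from $P(\cdot\mid s,a)\in\Delta(\cS_{h+1})$. States in $\cS_{H+1}$ are terminal.

A history is a sequence $\tau=(s_1,a_1,\ldots,s_h)$ of states and joint actions. A policy of player $i$ maps histories to $\Delta(A_i)$. In a product profile $\pi=(\pi_i)_i$ the players randomize independently given the history, and $V_i(\pi)$ is the expected total reward of player $i$. For a sequence of product profiles, her regret is
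\begin{equation}
\label{eq:regret}
\Reg_i(\pi^1,\ldots,\pi^K):=\max_{\mu}\sum_{k=1}^K\bigl[V_i(\mu,\pi^k_{-i})-V_i(\pi^k)\bigr].
\end{equation}
The maximum ranges over all policies $\mu$ of player $i$, and it is attained by a deterministic policy.

\begin{definition}[Sparse CCE]
A list of product profiles $\pi^1,\ldots,\pi^T$ is a \emph{$T$-sparse $\eps$-CCE} if $\Reg_i(\pi^1,\ldots,\pi^T)\le\eps T$ for every player $i$.
\end{definition}

Players who cycle through such a list need no correlation device other than the episode number.

\subsection{Information and feedback}

In Sections~\ref{sec:principle}, \ref{sec:sparse}, and~\ref{sec:many}, the game is known and has rational data. A policy is represented by a program that returns its action probabilities at a given history in polynomial time. In Section~\ref{sec:learning}, the players know only the layers, the action sets, $K$, and a confidence level. Each observes the states, the joint actions, and her own rewards. She selects her policy before each episode, using her observations and her private randomness.

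\subsection{Notation}

Write $A:=\max_i|A_i|$. For two players, write $m:=|A_1|+|A_2|$. Functions of actions are extended to distributions by taking expectations. The length of an interval $I$ is $|I|$, and integrals in $u$ are over $[0,1)$. The letter $C$ denotes a universal constant that may change from line to line.

\section{Statewise obedience and policy deviations}
\label{sec:principle}

In this section we construct a family of product profiles $\pi^u$ indexed by a number $u\in[0,1)$, which we call the seed. The construction has two inputs, a table of continuation values and a joint-action law at each state.

Given functions $v_i$ from states to $[0,H]$ that vanish at terminal states, define the advantage
\[
D_i(s,a):=r_i(s,a)+\sum_{s'}P(s'\mid s,a)v_i(s')-v_i(s).
\]

\begin{definition}[Threat table]
\label{def:table}
A \emph{threat table with evaluation error $e\ge0$} consists of such functions $v_i$ and, for every player $i$ and nonterminal state $s$, a safe action $\rho_i(s)\in\Delta(A_i)$ and a punishment $\psi^i(s)\in\prod_{j\ne i}\Delta(A_j)$. They must satisfy, for all $a_{-i}$ and all $b\in A_i$,
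\begin{equation}
\label{eq:table}
D_i\bigl(s,(\rho_i(s),a_{-i})\bigr)\ge-e,
\qquad
D_i\bigl(s,(b,\psi^i(s))\bigr)\le e.
\end{equation}
\end{definition}

At any point of an episode, a set $U$ of players follows the seed and the others use their safe actions. We need a joint-action law for each such set.

\begin{definition}[Stage laws]
\label{def:stage}
A family of \emph{stage laws} specifies $\sigma_{s,U}\in\Delta(\prod_{i\in U}A_i)$ for every nonterminal state $s$ and set of players $U$. It is a point mass when $|U|\le1$. Let $\bar\sigma_{s,U}$ be the product of $\sigma_{s,U}$ and the safe actions $\rho_j(s)$, $j\notin U$. The family has \emph{statewise regret $\alpha\ge0$} if, for all $s$, $U$, $i\in U$, and $b\in A_i$,
\begin{equation}
\label{eq:obedience}
\E_{a\sim\bar\sigma_{s,U}}\bigl[D_i(s,(b,a_{-i}))-D_i(s,a)\bigr]\le\alpha.
\end{equation}
\end{definition}

With two players, both inputs are easy to find. This is where we use the minimax theorem.

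\begin{lemma}
\label{lem:inputs}
Let $N=2$ and let $e>0$ be rational. One can compute a threat table with evaluation error $e$, and stage laws with zero statewise regret, in time polynomial in the size of the game and of $e$. Each stage law has at most $m+1$ points in its support.
\end{lemma}

Algorithm~\ref{alg:profile} defines $\pi^u$. It keeps the interval $I$ of seeds that agree with the history. For each player it also keeps the probability $q_i$ of guessing her prescribed actions so far. We write $\sigma_{s,U,i}$ for the marginal of $\sigma_{s,U}$ on $A_i$.

\begin{algorithm}[t]
\caption{The profile $\pi^u$ with release threshold $\theta\in(0,1]$}
\label{alg:profile}
Start with $I=[0,1)$, with all players in $U$, and with $q_i=1$ for every $i$. At state $s$:
\begin{enumerate}[itemsep=1pt,topsep=3pt]
\item Split $I$ into consecutive half-open intervals $I_c$ of length $|I|\sigma_{s,U}(c)$, where $c$ runs through $\prod_{i\in U}A_i$ in lexicographic order. The \emph{prescription} is the $c$ with $u\in I_c$.
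\item Each $i\in U$ plays $c_i$. Each $j\notin U$ draws her action privately from $\rho_j(s)$.
\item If some $i\in U$ is seen to play an action other than $c_i$, the least such $i$ is \emph{caught}. At every later state $s'$, the others play $\psi^i(s')$ and she plays $\rho_i(s')$.
\item Otherwise, set $I\leftarrow I_c$ and $q_i\leftarrow q_i\,\sigma_{s,U,i}(c_i)$ for each $i\in U$. Every $i\in U$ with $q_i\le\theta$ is \emph{released} and leaves $U$.
\end{enumerate}
\end{algorithm}

Each player can run the algorithm from $u$ and the public history, so $\pi^u$ is a product profile. A released player is never tested again, and her safe action need not be a best response. The next result shows that this is harmless when the seed is uniform and hidden from the deviator.

\begin{theorem}[Regret--evaluation bound for arbitrary deviations]
\label{thm:principle}
Suppose the threat table has evaluation error $e$ and the stage laws have statewise regret $\alpha$. For every player $i$ and every policy $\mu$,
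\[
\int V_i(\mu,\pi^u_{-i})\,du\le\int V_i(\pi^u)\,du+H(\alpha+2e+\theta).
\]
\end{theorem}

The terms $\alpha$ and $2e$ are the counterparts of the regret and evaluation terms of \citet{DAndreaLight2026}. The term $\theta$ bounds the probability that a deviator is released before she is caught.

\section{Sparse equilibria}
\label{sec:sparse}

We now replace the uniform seed by finitely many seeds. Call $u_1,\ldots,u_T$ \emph{stratified} if $u_k\in[(k-1)/T,k/T)$ for every $k$. In the next proposition there are two players, and every stage law has at most $m+1$ points in its support.

\begin{proposition}[Discretization]
\label{prop:discrete}
Let $u_1,\ldots,u_T$ be stratified.
\begin{enumerate}[label=(\roman*)]
\item For every player $i$ and every policy $\mu$,
\[
\Bigl|\sum_{k=1}^TV_i(\mu,\pi^{u_k}_{-i})-T\int V_i(\mu,\pi^u_{-i})\,du\Bigr|\le\frac{H^2m}{\theta}.
\]
\item Let $X$ be a function of the trajectory with values in $[0,1]$, and let $F(u):=\E_{\pi^u}[X]$. Then
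\[
\Bigl|\sum_{k=1}^TF(u_k)-T\int F(u)\,du\Bigr|\le\frac{Hm}{\theta^2}.
\]
\end{enumerate}
\end{proposition}

Part~(i) holds for all deviations at once, although there are doubly exponentially many. The reason is that the seed stops mattering when either player is released. Before then, the opponent's actions have guessing probability at least $\theta$, so a deviator can encounter at most $1/\theta$ sequences of them. Combining the proposition with Theorem~\ref{thm:principle} gives our first main result.

\begin{theorem}[Sparse CCE for two players]
\label{thm:sparse}
For every two-player stochastic game and rational $\eps\in(0,1]$, a $T$-sparse $\eps$-CCE with
\[
T=\bigl\lceil64H^4m/\eps^3\bigr\rceil
\]
can be computed deterministically in time polynomial in $1/\eps$ and the size of the input.
\end{theorem}

The same policies often work when actions are not displayed.

\begin{corollary}
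\label{cor:generic}
Suppose $a_{-i}\mapsto r_i(s,(a_i,a_{-i}))$ is injective for every $i$, $s$, and $a_i$. Then Theorem~\ref{thm:sparse} also holds when policies may depend only on states, own actions, and own rewards.
\end{corollary}

The hypothesis holds for generic rewards. Thus the three-player lower bound of \citet{FGK2023}, whose instances encode the joint action in the rewards, has no two-player analogue of that form unless PPAD has randomized polynomial-time algorithms.

\section{Learning algorithm and regret guarantees}
\label{sec:learning}

We turn to an unknown game. The players repeatedly build a common optimistic game and play a sparse CCE of it. Stratified seeds chosen arbitrarily would give regret of order $K^{2/3}$, because of the factor $\theta^{-2}$ in Proposition~\ref{prop:discrete}(ii). That part concerns a single function, so we can improve it by placing each seed at a random position in its cell. Limited independence is enough, as in \citet{BellareRompel1994}, and it keeps the description of the seeds short.

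\begin{lemma}[Random seeds]
\label{lem:seeds}
Let $R\ge\max\{T,Hm/\theta^2\}$ be prime, and let $\iota\ge1$ be an integer. Let $f$ be a uniformly random polynomial of degree less than $2\iota$ over $\mathbb Z/R\mathbb Z$, with values read in $\{0,\ldots,R-1\}$. The seeds
\begin{equation}
\label{eq:seeds}
u_k:=\frac{k-1+f(k)/R}{T},\qquad k=1,\ldots,T,
\end{equation}
are stratified. For every $F$ as in Proposition~\ref{prop:discrete}(ii), with probability at least $1-2\exp(-\iota)$,
\[
\Bigl|\sum_{k=1}^TF(u_k)-T\int F(u)\,du\Bigr|\le3\sqrt{T\iota}.
\]
\end{lemma}

Fix $K\ge2$ and $\delta\in(0,1)$. Let $Z:=HS|\cA|$, which bounds the number of state--action pairs. Choose a prime $R\in[K,2K]$, and set
\[
\iota:=\Bigl\lceil\ln\frac{16ZSK}{\delta}\Bigr\rceil,
\qquad
L:=Z\lceil2+\log_2K\rceil^2,
\qquad
\frac1\theta:=\Bigl\lceil\sqrt{\frac{K}{HmL}}\,\Bigr\rceil.
\]

Let $n(s,a)$ be the number of recorded visits to a pair, and let $\widehat P$ be the empirical transition law. If $n(s,a)\ge1$, let $\underline P(s'\mid s,a)$ be
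\[
\Bigl(\max\Bigl\{0,\sqrt{\widehat P(s'\mid s,a)}-\sqrt{\iota/n(s,a)}\Bigr\}\Bigr)^2,
\]
rounded down to a multiple of $1/(SK)$. If $n(s,a)=0$, let $\underline P(\cdot\mid s,a)=0$. The \emph{optimistic game} has transition probabilities $\underline P$, and it sends all remaining probability to an additional state in the next layer. From an additional state, play moves to the next additional state and both players receive reward one. Rewards at visited pairs are the true rewards rounded up to multiples of $1/K$. Rewards at unvisited pairs equal one.

Algorithm~\ref{alg:learn} uses two kinds of episodes. In a \emph{message episode}, each player can send one bit by her choice between two designated actions at the first stage. She uses a fixed action at later stages. Visits are recorded only in the other episodes, which are grouped into \emph{blocks}.

\begin{algorithm}[t]
\caption{No-regret learning for two players}
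\label{alg:learn}
Repeat the following \emph{phase} until $K$ episodes have been played.
\begin{enumerate}[itemsep=1pt,topsep=3pt]
\item In message episodes, each player reports her rounded rewards at the pairs first recorded in the previous phase.
\item Let $n(s,a)$ be the current counts. Each player forms the optimistic game and applies the deterministic procedure of Lemma~\ref{lem:inputs} with $e=1/K$. This determines the profiles $\pi^u$ for the phase.
\item For $t=0,1,2,\ldots$:
\begin{enumerate}[itemsep=1pt,topsep=1pt]
\item Player~1 draws a new polynomial $f$ as in Lemma~\ref{lem:seeds} and sends its coefficients in message episodes.
\item Let $T$ be the smaller of $2^t$ and the number of remaining episodes. Play the block $\pi^{u_1},\ldots,\pi^{u_T}$ with the seeds \eqref{eq:seeds}.
\item End the phase if some pair $(s,a)$ has been recorded at least $\max\{1,n(s,a)\}$ times during it.
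\end{enumerate}
\end{enumerate}
\end{algorithm}

\begin{theorem}[No regret against all deviations]
\label{thm:learning}
Suppose both players follow Algorithm~\ref{alg:learn}. It runs in time polynomial in $H$, $S$, $A$, $K$, $\log(1/\delta)$, and the bit length of the rewards. With probability at least $1-\delta$, for $i=1,2$,
\[
\Reg_i(\pi^1,\ldots,\pi^K)\le C\iota^2H^2\sqrt{S\,|A_1||A_2|\,(S+|A_1|+|A_2|)\,K}.
\]
\end{theorem}

The exponent of $K$ cannot be improved. If one player affects nothing, the other faces an unknown Markov decision process, where regret of order $\sqrt K$ is unavoidable \citep{Domingues2021}. We make no optimality claim for the other parameters. The seeds are not secret from the benchmark, since the maximum in \eqref{eq:regret} is taken after all profiles have been realized.

\textbf{Overview of the analysis.}
The optimistic game overestimates the payoff of every profile, including those that involve a history-dependent deviation. The regret of a block is therefore at most its regret in the optimistic game plus the overestimate along the profiles actually played. The first term is controlled by Theorem~\ref{thm:principle}, Proposition~\ref{prop:discrete}(i), and Lemma~\ref{lem:seeds}. The second is controlled by visit counts, with one complication. Stratification holds only for complete blocks, so a phase cannot stop at the moment a count doubles. We handle the last block of a phase by comparing it with the preceding one. The two blocks approximate the same average over seeds, and their lengths differ by a factor of at most two.

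\section{More than two players}
\label{sec:many}

Theorem~\ref{thm:principle} holds for any number of players. What may fail with three players is the existence of an accurate threat table, because independent opponents may be unable to hold a player to the payoff she can guarantee. Call a game \emph{separable} if, for some real-valued functions $r_{ij}$ and $P_j$,
\[
r_i(s,a)=\sum_{j\ne i}r_{ij}(s,a_i,a_j),
\qquad
P(s'\mid s,a)=\sum_jP_j(s'\mid s,a_j).
\]
This includes general-sum polymatrix rewards with transitions controlled by one player at each state.

\begin{theorem}[Separable games]
\label{thm:many}
Fix $N$. For every separable $N$-player game and rational $\eps\in(0,1]$, a $T$-sparse $\eps$-CCE with
\[
T=\bigl\lceil(4H^2/\eps)\,(12H^2A^2/\eps)^N\bigr\rceil
\]
can be computed deterministically in time polynomial in $1/\eps$ and the size of the input.
\end{theorem}

\section{Conclusions}

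We have shown that two players who observe each other's actions can learn in any finite-horizon stochastic game with regret $\widetilde O(\sqrt K)$, in polynomial time and against all deviations. Together with the lower bounds of \citet{FGK2023}, this locates the boundary of tractability under observed actions. The problem is easy for two players with general policies, and it becomes hard if we add a third player or require Markov policies.

Two questions remain. The first concerns hidden actions. Our test requires that a departure from the prescription be seen, and we do not know what happens when a player can pay privately to observe her opponent. The second concerns swap regret. A deviator who is told her own policy before the episode can pass every test, so that benchmark calls for a different construction.

\appendix

\section{Proofs for Section~\ref{sec:principle}}

\begin{proof}[Proof of Lemma~\ref{lem:inputs}]
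Proceed backward through the layers. At state $s$, consider the matrix
\[
Q_i(a):=r_i(s,a)+\sum_{s'}P(s'\mid s,a)v_i(s'),
\]
in which player $i$ maximizes and her opponent minimizes. Let $\rho_i(s)$ and $\psi^i(s)$ be optimal strategies, and let $v_i(s)$ be the value rounded down to a multiple of $e$. The minimax theorem gives \eqref{eq:table}. By induction, $0\le v_i\le H-h+1$ on $\cS_h$. The rounding keeps all bit lengths polynomial.

For $U=\{i\}$, take a pure best response to the opponent's safe action under $D_i(s,\cdot)$. For $U=\{1,2\}$, condition \eqref{eq:obedience} with $\alpha=0$ consists of $m$ linear inequalities on $\Delta(\cA)$. A Nash equilibrium of the stage game satisfies them, so they define a nonempty polytope. A vertex can be found in polynomial time and has at most $m+1$ nonzero coordinates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:principle}]
Let $u$ be uniform on $[0,1)$. We may assume that $\mu$ is deterministic. Under any play, telescoping shows that the expected total reward of player $i$ is
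\begin{equation}
\label{eq:telescope}
v_i(s_1)+\E\sum_{h=1}^HD_i(s_h,a_h).
\end{equation}

\emph{Prescribed play.}
As long as nobody is caught, the prescriptions equal the actions of the players in $U$. Hence $I$, $U$, and $q_i$ are functions of the history $\tau$ alone, and nobody is caught along $\tau$ exactly when $u\in I(\tau)$. Let $p(\tau)$ be the probability of $\tau$ when everyone follows $\pi^u$. It equals $|I(\tau)|$ times the probabilities of the transitions and of the released players' actions. These factors do not depend on $u$. Thus, given $\tau$, the seed is uniform on $I(\tau)$ and the next joint action has law $\bar\sigma_{s,U(\tau)}$, where $s$ is the last state of $\tau$. Put $g(\tau):=D_i(s,\bar\sigma_{s,U(\tau)})$. Summing over nonterminal histories with $p(\tau)>0$,
\begin{equation}
\label{eq:honest}
\int V_i(\pi^u)\,du=v_i(s_1)+\sum_\tau p(\tau)g(\tau),
\qquad
\sum_\tau p(\tau)=H.
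\end{equation}
We also have
\begin{equation}
\label{eq:nonneg}
g(\tau)+\alpha+e\ge0.
\end{equation}
If $i\notin U(\tau)$, this follows from the first inequality in \eqref{eq:table}. If $i\in U(\tau)$, average \eqref{eq:obedience} over $b\sim\rho_i(s)$ and apply the same inequality.

\emph{Deviation.}
Now let player $i$ use $\mu$. The other players are never caught. Call a stage \emph{active} if player $i$ has been neither caught nor released before it. Let $\tau$ be a history with $i\in U(\tau)$. The probability of reaching $\tau$ at an active stage is $p(\tau)$ if her actions in $\tau$ agree with $\mu$, and zero otherwise. On this event the seed is again uniform on $I(\tau)$. By \eqref{eq:obedience}, her conditional expected advantage is at most $g(\tau)+\alpha$. Using \eqref{eq:nonneg} to add the missing histories, the active stages contribute at most
\[
\sum_\tau p(\tau)\bigl(g(\tau)+\alpha+e\bigr)=\sum_\tau p(\tau)g(\tau)+H(\alpha+e)
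\]
to \eqref{eq:telescope}. Each stage after she is caught contributes at most $e$ in conditional expectation, by the second inequality in \eqref{eq:table}. These stages contribute at most $He$ in total.

If she is released on arrival at state $s$, the conditional expected sum of the remaining advantages is her expected remaining reward minus $v_i(s)$. This is at most $H$. It remains to bound the probability of release. Let $Y_h$ be zero if she has been caught before stage $h$, and otherwise let it be $1/q_i$ at the start of that stage. Condition on the history and on whether she has been caught, but not on $u$. At an active stage where she plays $b$, she avoids being caught with probability $\sigma_{s,U,i}(b)$. In that event $q_i$ is multiplied by the same number. At other stages $Y_h$ does not change. Hence $(Y_h)$ is a nonnegative supermartingale with $Y_1=1$. Release implies $Y_{H+1}\ge1/\theta$, so it has probability at most $\theta$.

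Adding the three contributions and comparing with \eqref{eq:honest} proves the theorem.
\end{proof}

\section{Proofs for Section~\ref{sec:sparse}}

\begin{proof}[Proof of Proposition~\ref{prop:discrete}]
Suppose $\varphi:[0,1)\to[0,M]$ is a step function with at most $J$ breakpoints. It is constant on all but at most $J$ of the cells $[(k-1)/T,k/T)$. For stratified seeds it follows that
\begin{equation}
\label{eq:step}
\Bigl|\sum_k\varphi(u_k)-T\int\varphi(u)\,du\Bigr|\le MJ.
\end{equation}

Draw in advance a next state for every pair $(s,a)$, and a sample from each safe action and each punishment at every state. In part~(i), also draw the action of $\mu$ at every history. Let $\omega$ collect these independent draws. No state occurs twice in an episode, so using $\omega$ reproduces the law of play for every $u$. Given $\omega$, the trajectory is a function of $u$.

Call a history \emph{open} for $u$ if it is reached under $(u,\omega)$ with nobody caught and nobody released. Let $O_h$ be the set of histories at stage $h$ that are open for some $u$. A history $\tau$ is open only for seeds in $I(\tau)$. At $\tau$, step~1 of Algorithm~\ref{alg:profile} places at most $m$ breakpoints inside $I(\tau)$.

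Take two seeds that are separated by none of the breakpoints of the histories in $O_1,\ldots,O_H$. By induction on the stage, they produce the same prescriptions and the same play for as long as the history is open. They also produce the same event of being caught or released. After such an event the seed is irrelevant, since either a player is being punished or $|U|\le1$ and the stage laws are point masses. The trajectory is therefore a step function of $u$ with at most $m\sum_h|O_h|$ breakpoints.

For part~(i), let $j$ be the opponent. A successor of $\tau\in O_h$ in $O_{h+1}$ is determined by the action $a_j$, because $\omega$ fixes the deviator's action and the transition. Passing to this successor multiplies $q_j$ by the marginal probability of $a_j$. By induction, $\sum_{\tau\in O_h}q_j(\tau)\le1$. Every term is at least $\theta$, so $|O_h|\le1/\theta$. Apply \eqref{eq:step} to the total reward with $M=H$ and $J=Hm/\theta$, and average over $\omega$.

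For part~(ii), a successor is determined by $(a_1,a_2)$. Passing to it multiplies $q_1q_2$ by the product of the two marginal probabilities, and these products sum to one. Hence $\sum_{\tau\in O_h}q_1(\tau)q_2(\tau)\le1$ and $|O_h|\le1/\theta^2$. Apply \eqref{eq:step} with $M=1$ and $J=Hm/\theta^2$, and average over $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Apply Lemma~\ref{lem:inputs} with $e=\eps/(8H)$. Set $\theta=\eps/(4H)$ and $u_k=(k-1)/T$. Use Theorem~\ref{thm:principle} and both parts of Proposition~\ref{prop:discrete}, taking $X$ to be the total reward divided by $H$. This gives
\[
\frac1T\Reg_i(\pi^{u_1},\ldots,\pi^{u_T})
\le H(2e+\theta)+\frac{H^2m}{T\theta}+\frac{H^2m}{T\theta^2}
\le\frac\eps2+\frac{32H^4m}{\eps^2T}\le\eps.
\]
The endpoints of $I$ and the numbers $q_i$ result from at most $H$ rounds of additions and multiplications by stage-law probabilities. Their bit lengths are polynomial, so each policy can be evaluated exactly in polynomial time.
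\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:generic}]
The game is known, so each player recovers the joint action from the state, her own action, and her reward. She can therefore execute her policy. Rewards are functions of the history, so every deviation in the restricted model is among those allowed in \eqref{eq:regret}.
\end{proof}

\section{Proofs for Section~\ref{sec:learning}}

\begin{proof}[Proof of Lemma~\ref{lem:seeds}]
The points $1,\ldots,T$ are distinct modulo $R$. The values $f(k)$ are therefore uniform, and any $2\iota$ of them are independent. Let $W:=\sum_kF(u_k)$. Its mean is $1/R$ times the sum of $F$ over the grid $\{0,1/(TR),\ldots,1-1/(TR)\}$. This grid is stratified, so Proposition~\ref{prop:discrete}(ii) gives
\[
\Bigl|\E W-T\int F(u)\,du\Bigr|\le\frac{Hm}{R\theta^2}\le1.
\]
The central moment of $W$ of order $2\iota$ is the same as under full independence. Integrating Hoeffding's tail bound $2\exp(-2x^2/T)$ shows that it is at most $2(T/2)^\iota\iota!\le2(T\iota/2)^\iota$. By Markov's inequality, $|W-\E W|\ge\sqrt{2T\iota}$ has probability at most $2\cdot4^{-\iota}\le2\exp(-\iota)$. Finally, $\sqrt{2T\iota}+1\le3\sqrt{T\iota}$.
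\end{proof}

For a given phase, let $\widehat V_i$ denote payoffs in the optimistic game. Using the counts at the start of the phase, define
\[
b(s,a):=3\sqrt{\frac{S\iota}{\max\{1,n(s,a)\}}},
\qquad
X:=\min\Bigl\{1,\sum_{h=1}^Hb(s_h,a_h)\Bigr\},
\qquad
B(u):=\E_{\pi^u}[X].
\]
The last expectation is in the true game. A policy of the optimistic game restricts to a policy of the true game, and a policy of the true game can be extended arbitrarily to the additional states.

\begin{lemma}[Optimism]
\label{lem:optimism}
With probability at least $1-\delta/8$, the following holds in every phase, for both players, every product profile $\pi$, and every seed $u$:
\[
V_i(\pi)\le\widehat V_i(\pi),
\qquad
\widehat V_i(\pi^u)\le V_i(\pi^u)+2HB(u)+H/K.
\]
\end{lemma}

\begin{proof}
Let $\hat p$ be the mean of $n$ independent Bernoulli variables with parameter $p$. The Bernoulli divergence between $\hat p$ and $p$ is at least $(\sqrt{\hat p}-\sqrt p)^2$. Chernoff's bound thus gives $|\sqrt{\hat p}-\sqrt p|\le\sqrt{\iota/n}$ with probability at least $1-2\exp(-\iota)$. Successive recorded transitions from a pair are independent draws from its transition law. A union bound over $(s,a,s')$ and $n\le K$ shows that $\underline P\le P$ in all phases, except with probability $2ZSK\exp(-\iota)\le\delta/8$.

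Let $\beta(s,a):=1-\sum_{s'}\underline P(s'\mid s,a)$. For $x,y\ge0$ we have $\max\{0,x-y\}^2\ge x^2-2xy$. At a pair with count $n\ge1$, this and Cauchy--Schwarz give
\[
\beta(s,a)\le2\sqrt{S\iota/n}+1/K\le b(s,a).
\]
At an unvisited pair, $\beta=1\le b$.

Couple the two games under $\pi$. While they are in the same state, they use the same joint action and move together to $s'$ with probability $\underline P(s'\mid s,a)$. With the remaining probability $\beta(s,a)$ they separate. The optimistic game then enters an additional state, and the true game moves according to $(P-\underline P)/\beta$. The optimistic reward is at least the true reward at every stage, which proves the first inequality.

If the games never separate, only visited pairs occur, and the total rewards differ by at most $H/K$. Otherwise they differ by at most $H$. Let $h^\ast$ be the first stage at which the running sum of $b$ along the true trajectory exceeds one, with $h^\ast=H+1$ if there is none. Then $\bbP(h^\ast\le H)\le\E X$. The event $\{h<h^\ast\}$ is determined before the transition at stage $h$. Hence the probability of separating at a stage before $h^\ast$ is at most $\E\sum_{h<h^\ast}\beta(s_h,a_h)\le\E X$. Separation therefore has probability at most $2\E X$, which proves the second inequality.
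\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:learning}]
The players have the same counts and reported rewards, so they compute the same profiles. The running time follows from Lemma~\ref{lem:inputs} and the proof of Theorem~\ref{thm:sparse}. If $K\le HmL$, the trivial bound $HK\le H\sqrt{HmLK}$ is covered by \eqref{eq:final} below. Assume $K>HmL$. Then $1/\theta\le2\sqrt{K/(HmL)}$, so $Hm/\theta^2\le4K/L\le R$ and Lemma~\ref{lem:seeds} applies to every block.

\emph{Number of blocks.}
Every completed phase doubles some count or makes it positive. There are consequently at most $Z(2+\log_2K)$ phases, each with at most $2+\log_2K$ blocks. The number of blocks is at most $L$. Writing $T_c$ for the length of block $c$, we obtain
\begin{equation}
\label{eq:blocks}
\sum_c\sqrt{T_c}\le\sqrt{LK}.
\end{equation}

\emph{Good event.}
Condition on the past before a polynomial is drawn. The functions $\widehat V_1(\pi^u)/H$, $\widehat V_2(\pi^u)/H$, and $B(u)$ are then fixed, and so is the block length. Proposition~\ref{prop:discrete} and Lemma~\ref{lem:seeds} do not require the profiles to be run in the game from which they were computed. They therefore apply to all three functions. We require the conclusion of Lemma~\ref{lem:seeds} for each of them in every block.

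Let $B_c$ be the sum of $B(u_k)$ over block $c$, and let $X_c$ be the sum of the realized values of $X$. Given the seeds, the episodes of the block are independent. Hoeffding's inequality gives
\begin{equation}
\label{eq:realized}
B_c\le X_c+\sqrt{T_c\iota}
\end{equation}
except with probability $\exp(-2\iota)$. There are at most $K$ blocks. All these requirements and the conclusion of Lemma~\ref{lem:optimism} hold together with probability at least $1-\delta/8-7K\exp(-\iota)\ge1-\delta$. We work on this event.

\emph{Regret of one block.}
Fix $i$ and any policy $\mu$. By Lemma~\ref{lem:optimism}, block $c$ contributes at most
\[
\sum_k\bigl[\widehat V_i(\mu,\pi^{u_k}_{-i})-\widehat V_i(\pi^{u_k})\bigr]+2HB_c+HT_c/K
\]
to the sum in \eqref{eq:regret}. Apply Proposition~\ref{prop:discrete}(i), Theorem~\ref{thm:principle}, and Lemma~\ref{lem:seeds} in the optimistic game, with $\alpha=0$ and $e=1/K$. The contribution is at most
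\begin{equation}
\label{eq:oneblock}
HT_c\Bigl(\theta+\frac3K\Bigr)+\frac{H^2m}{\theta}+3H\sqrt{T_c\iota}+2HB_c.
\end{equation}
The good event does not depend on $\mu$, so this bound holds for all $\mu$ simultaneously.

\emph{Sum of the overestimates.}
Call a block \emph{inner} if another block of the same phase follows it. Through the end of an inner block, each pair has been recorded fewer than $\max\{1,n(s,a)\}$ times in the phase. If the $t$th recorded visit to a pair occurs in an inner block, it follows that $t<2n(s,a)$ and $b(s,a)\le3\sqrt{2S\iota/t}$. There are at most $HK$ visits to at most $Z$ pairs. Summing over $t$ and applying Cauchy--Schwarz gives
\begin{equation}
\label{eq:inner}
\sum_{c\text{ inner}}X_c\le6\sqrt{2S\iota ZHK}.
\end{equation}

Let $c$ be the last block of a phase. If it is also the first, then $B_c\le T_c\le1$. Otherwise its predecessor $c'$ is inner, and $T_c\le2T_{c'}$. The two blocks have the same function $B$, so Lemma~\ref{lem:seeds} gives
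\[
B_c\le T_c\int B(u)\,du+3\sqrt{T_c\iota}
\le2B_{c'}+6\sqrt{T_{c'}\iota}+3\sqrt{T_c\iota}.
\]
Together with \eqref{eq:blocks}, \eqref{eq:realized}, and \eqref{eq:inner}, this yields
\[
\sum_cB_c\le C\sqrt{S\iota ZHK}+C\sqrt{\iota LK}.
\]

\emph{Messages.}
Each reward is reported once, using $\lceil\log_2(K+1)\rceil$ episodes. Each polynomial takes $2\iota\lceil\log_2R\rceil$ episodes. There are thus at most $\min\{K,CL\iota^2\}\le C\iota\sqrt{LK}$ message episodes, and each contributes at most $H$ to the regret.

\emph{Total.}
By the choice of $\theta$, we have $KH\theta+LH^2m/\theta\le3H\sqrt{HmLK}$. Summing \eqref{eq:oneblock} over blocks and adding the message episodes gives
\begin{equation}
\label{eq:final}
\Reg_i\le C\Bigl(H\sqrt{HmLK}+H\sqrt{S\iota ZHK}+H\iota\sqrt{LK}\Bigr).
\end{equation}
Substituting $L\le CZ\iota^2$ and $Z=HS|A_1||A_2|$ proves the theorem.
\end{proof}

\section{Proofs for Section~\ref{sec:many}}

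\begin{proof}[Proof of Theorem~\ref{thm:many}]
Set $e=\eps/(8H)$ and $\theta=\eps/(4H)$. Construct the table as in Lemma~\ref{lem:inputs}, treating the opponents of player $i$ as a single minimizer. Her matrix $Q_i(a)$ is a sum of terms, each of which depends on $a_i$ and at most one other action. Replacing the minimizer's optimal strategy by the product of its marginals therefore changes the payoff of no action of player $i$. This gives a threat table with evaluation error $e$.

For $|U|\ge2$, choose $\sigma_{s,U}$ by linear programming as a CCE of the stage game among the players in $U$, with the others fixed at their safe actions. For $|U|=1$, choose a pure best response. Theorem~\ref{thm:principle} applies with $\alpha=0$.

Fix $\omega$ as in the proof of Proposition~\ref{prop:discrete}, with or without one deviating player. Let $O_h$ now be the set of histories at stage $h$ that are reached, for some $u$, with nobody caught. Give player $j$ a weight $w_j(\tau)$ that starts at one. At a stage where she remains in $U$, multiply it by $\sigma_{s,U,j}(a_j)$. At the stage where she is released, multiply it by $1/(HA)$, and leave it unchanged thereafter. Until her release $w_j=q_j\ge\theta$, so $w_j\ge\theta/(HA)$ at all times.

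A successor of $\tau\in O_h$ is determined by the actions of the players in $U(\tau)$, since $\omega$ fixes everything else. For each of these players, the multipliers sum to at most $1+1/H$ over her actions. Hence
\[
\sum_{\tau\in O_h}\prod_jw_j(\tau)\le(1+1/H)^{NH}\le3^N,
\qquad\text{and so}\qquad
|O_h|\le(3HA/\theta)^N.
\]
Each history contributes fewer than $A^N$ breakpoints, and the seed is irrelevant after a player is caught. Given $\omega$, the trajectory is thus a step function of $u$ with at most $J:=H(12H^2A^2/\eps)^N$ breakpoints. Take $u_k=(k-1)/T$, apply \eqref{eq:step} to both the deviation payoff and the prescribed payoff, and average over $\omega$. We obtain
\[
\frac1T\Reg_i(\pi^{u_1},\ldots,\pi^{u_T})\le H(2e+\theta)+\frac{2HJ}{T}\le\eps.
\]
For fixed $N$, all computations take polynomial time.
\end{proof}

\end{document}
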